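\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of weighted Hardy-Rellich inequalities]{A short proof of the weighted Hardy-Rellich inequalities with Bessel pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Lam and Lu derived weighted Hardy-Rellich inequalities on $\R^N$ from $(N+2)$-dimensional Bessel pairs by expanding in spherical harmonics. We prove their theorem, under the same hypotheses, from the product rule and the Poincar\'e inequality on the sphere. The main step bounds $\Delta u$ from below, in weighted $L^2$, by a first order radial operator applied to $\nabla u$. This step does not involve the Bessel pair, and it also gives a symmetrization principle. An explicit example shows that, for sign-changing potentials, that principle needs a condition at the origin.
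\end{abstract}

\maketitle

\section{Introduction}

The second order counterpart of Hardy's inequality for the gradient is
\begin{equation}\label{classical}
\int_{\R^N}|\Delta u|^2dx\geq\frac{N^2}{4}\int_{\R^N}\frac{|\nabla u|^2}{|x|^2}dx,\qquad u\in C_0^\infty(\R^N\setminus\{0\}).
\end{equation}
It was proved for $N\geq5$ by Tertikas and Zographopoulos \cite{TZ}. For $N=3,4$ it holds for radial functions but fails in general \cite{Bec,GM}. This note concerns the weighted form
\begin{equation}\label{HR}
\int_{B_R}V(|x|)|\Delta u|^2dx\geq\int_{B_R}W(|x|)|\nabla u|^2dx.
\end{equation}
Throughout, $N\geq1$, $0<R\leq\infty$, and $V\geq0$ and $W$ are smooth functions on $(0,R)$. No sign is imposed on $W$. Test functions may be taken real.

Following Ghoussoub and Moradifam \cite{GM}, we call $(V,P)$ a \emph{$d$-dimensional Bessel pair} on $(0,R)$ if the equation
\[
(r^{d-1}V\psi')'+r^{d-1}P\psi=0
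\]
has a positive solution there. In \cite{GM}, inequalities of the form \eqref{HR} were obtained from positive $N$-dimensional pairs, under a pointwise condition on both members of the pair. On hyperbolic space, Berchio, Ganguly and Roychowdhury \cite{BGR} found a condition on $V$ alone. Do, Lam and Lu then proved the following result \cite[Theorems 1.3 and 1.4]{DLL}.

\begin{theorem}[Do-Lam-Lu]\label{main}
Suppose that $(V,W+NV'/r)$ is an $(N+2)$-dimensional Bessel pair on $(0,R)$. Then \eqref{HR} holds
\begin{enumerate}
\item for every radial $u\in C_0^\infty(B_R\setminus\{0\})$;
\item for every $u\in C_0^\infty(B_R\setminus\{0\})$, provided that for all $f\in C_0^\infty(0,R)$
\begin{equation}\label{ConM}
M(f):=\int_0^R\Big[2Vf'^2-\Big(V''+(N-5)\frac{V'}{r}-(3N-9)\frac{V}{r^2}+W\Big)f^2\Big]r^{N-3}dr\geq0;
\end{equation}
\item for every $u\in C_0^\infty(B_R\setminus\{0\})$, provided that
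\begin{equation}\label{ConV}
V''-3\frac{V'}{r}-(N-5)\frac{V}{r^2}\leq0\quad\text{on }(0,R).
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{DLL} expands $u$ in spherical harmonics and writes the contribution of each mode as a sum of eight integrals. It groups these according to the eigenvalue, applies the Bessel pair after two different substitutions, and regroups once more to reach \eqref{ConV}. The related results for general weights in \cite{GM,BGR}, and those of Ganguly, Jotsaroop and Roychowdhury \cite{GJR} for the Grushin operator, also use spherical harmonics.

Our aim is to prove Theorem \ref{main} without this computation. We obtain part (3) from an inequality in which $W$ does not appear.

\begin{theorem}\label{comparison}
If $V$ satisfies \eqref{ConV}, then for every $u\in C_0^\infty(B_R\setminus\{0\})$
\begin{equation}\label{comp}
\int_{B_R}V(|x|)|\Delta u|^2dx\geq\int_{B_R}V(|x|)\Big|\partial_r\nabla u+\frac{N-1}{|x|}\nabla u\Big|^2dx.
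\end{equation}
\end{theorem}

For radial $u$ the two integrands coincide. The right side differentiates $\nabla u$ only along rays, so a single one-dimensional Hardy inequality, applied to each component of $\nabla u$, yields \eqref{HR}. Theorem \ref{comparison} itself comes from the one-line identity \eqref{key} below.

\begin{remark}
The proof explains the coefficients in \eqref{ConV}. That condition says exactly that
\[
(r\partial_r)^2\frac{V}{r^2}\leq(N-1)\frac{V}{r^2},
\]
and $N-1$ is the first nonzero eigenvalue of the sphere. For $V=1$ it reads $4\leq N-1$.
\end{remark}

Several ingredients are borrowed. Separating radial from spherical derivatives without expanding $u$ is the method of Machihara, Ozawa and Wadade \cite{MOW} for the Rellich inequality; see also \cite{BMO} and, for power weights, \cite{HY}. Working with $r\partial_r$ amounts to the Emden-Fowler change of variables, used for power weights in \cite{CM,BC}. The passage from a positive solution to a Hardy inequality is Picone's classical argument. The two substitutions of \cite{DLL} correspond to the radial and tangential parts of the gradient, which we treat together. Our contribution is the use of \eqref{key} for a general weight, and the resulting inequality \eqref{comp}.

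Ghoussoub and Moradifam \cite[p.~91, Open problem 6]{GM1} asked when a Hardy-Rellich inequality for radial functions implies the same inequality for all functions. Partial answers are stated in \cite[Theorems 1.9 and 1.11]{DLL}. Our argument gives the following, where $W^-=\max(-W,0)$.

\begin{theorem}[Symmetrization principle]\label{sym}
Suppose that \eqref{HR} holds for every radial $u\in C_0^\infty(B_R\setminus\{0\})$. Then it holds for every $u\in C_0^\infty(B_R\setminus\{0\})$ in each of these cases:
\begin{itemize}
\item[(a)] \eqref{ConM} holds for all $f\in C_0^\infty(0,R)$;
\item[(b)] \eqref{ConV} holds, and \eqref{HR} is also true for the radial $u\in C_0^\infty(B_R)$ that are constant near $0$;
\item[(c)] \eqref{ConV} holds, and $\liminf_{\varepsilon\to0}\int_\varepsilon^{2\varepsilon}(r^{-2}V+W^-)\,r^{N-3}dr=0$.
\end{itemize}
In particular, it does so if $V=1$, $N\geq5$ and $W\geq-C/r^2$ near $0$.
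\end{theorem}

In the arXiv version of \cite{DLL}, the principle is stated under \eqref{ConV} alone. The proof there applies the radial inequality with $u/r$ in place of $u'$, although $u/r$ need not be the derivative of a compactly supported function. This does not affect Theorem \ref{main}, but some extra condition, as in (b) or (c), is necessary.

\begin{theorem}[Symmetry breaking]\label{example}
Let $N\geq5$, $R=\infty$, $V=1$ and
\[
W=3N^2-p^2-2(N-1)\frac{p}{r},\qquad\text{where }p=N(r-r^{1-N}).
\]
Then \eqref{HR} holds for every radial $u\in C_0^\infty(\R^N\setminus\{0\})$, and fails for some $u\in C_0^\infty(\R^N\setminus\{0\})$.
\end{theorem}

The example was suggested by the buckling problem in a thin annulus, whose first eigenfunction is not radial; see \cite{BP}. Its verification completes a square, as is usual for second order uncertainty principles; see \cite{CFL}.

Section 2 fixes notation and rewrites the hypotheses. Section 3 contains the proofs. Theorem \ref{main} uses only the first two of them.

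\section{Polar coordinates and the Euler operator}

Write $x=r\sigma$ with $\sigma\in S=S^{N-1}$, and set
\[
D=r\partial_r,\qquad L=D+N-2,\qquad U=\frac{V}{r^2},\qquad d\mu=\frac{dx}{|x|^2}=r^{N-3}dr\,d\sigma.
\]
The operators $D$ and $L$ act on vector fields componentwise. They commute with each other and with the spherical gradient $\nabla_S$. Since $r^{N-3}Lf=\partial_r(r^{N-2}f)$, we have
\begin{equation}\label{rules}
L(fh)=(Lf)h+f\,Dh,\qquad\int_0^R(Lf)h\,r^{N-3}dr=-\int_0^Rf\,(Dh)\,r^{N-3}dr,
\end{equation}
the latter when $f$ or $h$ has compact support in $(0,R)$. With $w=\nabla_Su$, the usual polar formulas read
\begin{equation}\label{polar}
r^2\Delta u=LDu+\Delta_Su,\qquad r\nabla u=(Du)\sigma+w,\qquad\sigma\cdot w=0.
\end{equation}

The only spectral fact we use is the Poincar\'e inequality $(N-1)\|h-\bar h\|^2\leq\|\nabla_Sh\|^2$ in $L^2(S)$, where $\bar h$ is the mean of $h$. As $\|\nabla_Sh\|^2\leq\|h-\bar h\|\,\|\Delta_Sh\|$, it gives
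\begin{equation}\label{gap}
\int_S(\Delta_Sh)^2d\sigma\geq(N-1)\int_S|\nabla_Sh|^2d\sigma.
\end{equation}
Equality holds for $h=\sigma_1$. When $N=1$, all spherical derivatives are understood to be zero.

We now express the three hypotheses of Theorem \ref{main} in this notation.

\smallskip
\emph{The Bessel pair.} Let $\psi>0$ be the associated solution and put $g=r^2\psi$. Then $ULg=V(r\psi'+N\psi)$, whose derivative is $r^{-N}(r^{N+1}V\psi')'+NV'\psi=-rW\psi$. Thus
\begin{equation}\label{bessel}
D(ULg)=-Wg,\qquad g>0.
\end{equation}

\emph{Condition \eqref{ConV}.} We have $DU=V'/r-2V/r^2$ and $D^2U=V''-3V'/r+4V/r^2$. So \eqref{ConV} is
\begin{equation}\label{ConU}
D^2U\leq(N-1)U.
\end{equation}

\emph{Condition \eqref{ConM}.} The same formulas give $LDU=V''+(N-5)V'/r-(2N-8)V/r^2$. Multiply $-2f\,LDf=2(Df)^2-LD(f^2)$ by $U$ and move $LD$ onto $U$ by \eqref{rules}. This shows that
\begin{equation}\label{Mform}
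M(f)=\int_0^R\big[-2Uf\,LDf+(N-1)Uf^2-Wf^2\big]r^{N-3}dr.
\end{equation}

\section{Proofs of main results}

Integrals in $dx$ and $d\mu$ are taken over $B_R$.

\begin{proof}[Proof of Theorem \ref{comparison}]
Expand the square of $LDu+\Delta_Su$. Integrate the cross term by parts on $S$, and apply \eqref{gap} to the last term. Using only $V\geq0$, we get
\begin{equation}\label{split}
\begin{aligned}
\int V|\Delta u|^2dx&=\int U(LDu+\Delta_Su)^2d\mu\\
&\geq\int U\big[(LDu)^2-2w\cdot LDw+(N-1)|w|^2\big]d\mu.
\end{aligned}
\end{equation}
The product rule in \eqref{rules} gives
\begin{equation}\label{key}
L^2(|w|^2)=L(Lw\cdot w+w\cdot Dw)=|Lw|^2+2w\cdot LDw+|Dw|^2.
\end{equation}
Discard $|Dw|^2$, move $L^2$ onto $U$, and use \eqref{ConU}:
\[
\int U\big[|Lw|^2+2w\cdot LDw\big]d\mu\leq\int(D^2U)|w|^2d\mu\leq(N-1)\int U|w|^2d\mu.
\]
Inserting this in \eqref{split} and using \eqref{polar}, we obtain
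\begin{equation}\label{compL}
\int V|\Delta u|^2dx\geq\int U\big[(LDu)^2+|Lw|^2\big]d\mu=\int U|L(r\nabla u)|^2d\mu.
\end{equation}
This is \eqref{comp}, because $L(r\nabla u)=r^2\partial_r\nabla u+(N-1)r\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in C_0^\infty(0,R)$ and write $f=gz$, with $g$ as in \eqref{bessel}. Then
\[
(Lf)^2=(zLg+gDz)^2=g^2(Dz)^2+(Lg)\,L(gz^2).
\]
Multiplying by $U$ and integrating the last term by parts, we find from \eqref{bessel} that
\begin{equation}\label{hardy}
Q(f):=\int_0^R\big[U(Lf)^2-Wf^2\big]r^{N-3}dr=\int_0^RUg^2(Dz)^2r^{N-3}dr\geq0.
\end{equation}

(1) For radial $u$, inequality \eqref{HR} is the statement $Q(Du)\geq0$.

(2) Subtract $\int W|\nabla u|^2dx=\int W[(Du)^2+|w|^2]d\mu$ from \eqref{split}. By \eqref{Mform},
\begin{equation}\label{rays}
\int\big(V|\Delta u|^2-W|\nabla u|^2\big)dx\geq\int_S\Big[Q(Du)+\sum_{j=1}^NM(w_j)\Big]d\sigma,
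\end{equation}
where $Q$ and $M$ are evaluated along the ray through $\sigma$. Every term on the right is nonnegative.

(3) Apply \eqref{hardy} along each ray to each component of $r\nabla u$. By \eqref{compL},
\[
\int V|\Delta u|^2dx\geq\int U|L(r\nabla u)|^2d\mu\geq\int W|r\nabla u|^2d\mu=\int W|\nabla u|^2dx.\qedhere
\]
\end{proof}

\begin{remark}
The version for $N$-dimensional pairs \cite[Theorem 1.5]{DLL} follows as well. If $(V,P)$ is such a pair, with positive solution $\varphi$, then $g=r\varphi$ satisfies $ULg=V(\varphi'+(N-1)\varphi/r)$. Hence \eqref{bessel} holds with $W=P+(N-1)(V/r^2-V'/r)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sym}]
The radial hypothesis says that $Q(Dv)\geq0$ for all $v\in C_0^\infty(0,R)$. Case (a) therefore follows from \eqref{rays}, whose derivation did not use the Bessel pair.

In cases (b) and (c) it suffices to show that $Q(f)\geq0$ for every $f\in C_0^\infty(0,R)$, since the proof of Theorem \ref{main}(3) then applies.

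In case (b), write $f=Dv$ with $v(r)=-\int_r^Rf(s)\,ds/s$. This $v$ is constant near $0$ and vanishes near $R$, so $Q(f)\geq0$.

In case (c), fix $\chi\in C_0^\infty(1,2)$ with $\int\chi\,dr/r=\int f\,dr/r$, and let $\chi_\varepsilon(r)=\chi(r/\varepsilon)$. For small $\varepsilon$, the supports of $f$ and $\chi_\varepsilon$ are disjoint, and $f-\chi_\varepsilon=Dv$ for some $v\in C_0^\infty(0,R)$. Since $\chi_\varepsilon$ and $L\chi_\varepsilon$ are bounded uniformly in $\varepsilon$,
\[
0\leq Q(f-\chi_\varepsilon)=Q(f)+Q(\chi_\varepsilon)\leq Q(f)+C\int_\varepsilon^{2\varepsilon}(U+W^-)\,r^{N-3}dr.
\]
Taking the lower limit gives $Q(f)\geq0$. If $V=1$ and $W\geq-C/r^2$ near $0$, the last integral is $O(\varepsilon^{N-4})$, which proves the final assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Note that $p'+(N-1)p/r=N^2$. For radial $f\in C_0^\infty(\R^N\setminus\{0\})$, integration by parts gives
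\begin{gather*}
2\int pf'\Delta f\,dx=\int\Big(2(N-1)\frac pr-N^2\Big)f'^2dx,\\
\int f\Delta f\,dx=-\int f'^2dx,\qquad 2\int pff'\,dx=-N^2\int f^2dx.
\end{gather*}
Consequently
\begin{equation}\label{square}
\int\big(|\Delta f|^2-W|\nabla f|^2\big)dx=\int(\Delta f+pf'+N^2f)^2dx\geq0,
\end{equation}
which is the radial inequality.

Now take
\[
f(r)=\exp\Big(-\frac N2r^2-\frac{N}{N-2}r^{2-N}\Big),\qquad u=f(r)\sigma_1.
\]
The function $f$ and its derivatives decay faster than any power at $0$ and at $\infty$, while $p$ and $W$ grow at most like powers. So our identities remain valid for $f$ and $u$, and if $u$ violates \eqref{HR}, then so does a suitable cutoff of $u$.

Since $f'=-pf$, the square in \eqref{square} vanishes, and so $Q(Df)=0$. For this $u$ there is equality in \eqref{gap}, and hence in \eqref{rays}. Thus
\[
\int\big(|\Delta u|^2-W|\nabla u|^2\big)dx=M(f)\int_S|\nabla_S\sigma_1|^2d\sigma,
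\]
and it remains to show that $M(f)<0$.

Let $\langle\cdot\rangle$ denote the average with respect to $f^2r^{N-3}dr$, and put $m=\langle r^{-2}\rangle$. Integration by parts gives $2\langle p\phi\rangle=\langle\phi'+(N-3)\phi/r\rangle$. With $\phi=1/r$ and then $\phi=p$, we get
\[
2\langle p/r\rangle=(N-4)m,\qquad2\langle p^2\rangle=N^2-(N-4)m.
\]
As $p/r=N(1-r^{-N})$, the first identity shows that $\langle r^{-N}\rangle\leq1$. Hence $m\leq1$ by H\"older's inequality. By the definition of $M$ in \eqref{ConM},
\begin{align*}
\frac{M(f)}{\int_0^\infty f^2r^{N-3}dr}&=3\langle p^2\rangle+2(N-1)\langle p/r\rangle+(3N-9)m-3N^2\\
&=\Big(N^2-\frac72N+1\Big)m-\frac32N^2\leq-\frac{N^2}{2}<0.\qedhere
\end{align*}
\end{proof}

\end{document}
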